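\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{stat}{}[section]
\def\bs{\begin{stat}}
\def\es{\end{stat}}
\def\bp{\noindent{\bf Proof}\ \ }
\newcommand{\ep}{\hfill $\square$\medskip}
\newcommand{\pp}[1]{\par\medskip\noindent${\bf (p#1)}$\ }
\newcommand{\cl}[1]{\par\smallskip\noindent$(#1)$\ }
\DeclareMathOperator{\tr}{tr}

\begin{document}
\begin{center}
{\Large\bf PACKING $k$-EDGE TREES IN REGULAR GRAPHS}\\[2ex]
{\Large\bf OF HIGH CYCLIC CONNECTIVITY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Write $v(G)$ for the order of a graph $G$ and $\tau_k(G)$ for the largest
number of vertex-disjoint $k$-edge trees in $G$. Kelmans asked in 1984 whether
$\tau_2(G)=\lfloor v(G)/3\rfloor$ for every cubic 3-connected graph.
We prove that
\\[0.5ex]
$(a1)$ this equality holds for every cubic graph whose cyclic
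edge-connectivity exceeds an absolute constant, and, more generally,
\\[0.5ex]
$(a2)$ for all $r\ge3$ and $k\ge2$ there is $c$ such that every cyclically
$c$-edge-connected $r$-regular graph $G$ satisfies
$\tau_k(G)=\lfloor v(G)/(k+1)\rfloor$.
\\[0.5ex]
The constant $c$ does not depend on $v(G)$, and no expansion is assumed.
\end{abstract}

\section{Introduction}

Graphs are finite and simple, unless they are called multigraphs.
We follow the notation of \cite{K1}. Thus $v(G)$ and $e(G)$ count the vertices
and edges of $G$, and $\tau_k(G)$ is the largest number of disjoint $k$-edge
trees in $G$. The 2-edge path is denoted by $\Lambda$, and
$\lambda(G)=\tau_2(G)$. Counting vertices gives
$\tau_k(G)\le\lfloor v(G)/(k+1)\rfloor$.

Conditions on the degrees guarantee a packing that covers a fixed proportion
of the vertices. The next result was proved for cubic graphs by Kelmans and
Mubayi, and in this form by Kelmans.

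\bs {\em \cite{KM,K1}}
If all degrees of $G$ are $2$ or $3$ and no component of $G$ has five
vertices, then $\lambda(G)\ge v(G)/4$.
\es

\bs {\em \cite{KMS}}
For every tree $T$ and $\varepsilon>0$, every regular graph of sufficiently
large degree has disjoint copies of $T$ that cover all but an
$\varepsilon$-fraction of its vertices.
\es

For large 2-connected cubic graphs, $1/4$ can be replaced by $3/11$ \cite{KZ}.
Packings that miss only a bounded number of vertices are known in dense
regular graphs \cite{LMS}, in random regular graphs \cite{DHZ}, and in
claw-free graphs:

\bs {\em \cite{KKN}}
Every 2-connected claw-free graph $G$ has $\lambda(G)=\lfloor v(G)/3\rfloor$.
\es

This leaves the following question.
\\[1ex]\indent
{\em Does connectivity alone force a regular graph of fixed degree to have
a perfect packing?}
\\[1ex]
For $k=1$ and cubic graphs the answer is Petersen's theorem. For $k=2$,
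2-connectivity is not enough \cite{K2}, and the central problem is the
following one. For $v(G)$ divisible by three it is also known as the
Akiyama--Kano conjecture \cite{AK}.

\bs {\bf Problem} {\em (Kelmans, 1984; see \cite{K3}).}
\label{problem}
Is $\lambda(G)=\lfloor v(G)/3\rfloor$ for every cubic 3-connected graph $G$?
\es

A cubic graph is 3-connected exactly when it is cyclically 3-edge-connected.
We prove the statement of {\bf\ref{problem}} with this 3 replaced by a larger
constant.

\bs
\label{Main1}
There is $c$ such that $\lambda(G)=\lfloor v(G)/3\rfloor$ for every
cyclically $c$-edge-connected cubic graph $G$.
\es

This is the case $r=3$, $k=2$ of our main result.

\bs
\label{Main2}
For all integers $r\ge3$ and $k\ge2$ there is $c=c(r,k)$ such that every
cyclically $c$-edge-connected $r$-regular graph $G$ satisfies
\[
\tau_k(G)=\lfloor v(G)/(k+1)\rfloor .
\]
\es

Theorem {\bf\ref{Main1}} is related to {\bf\ref{problem}} as Thomassen's weak
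3-flow theorem \cite{T} is related to Tutte's 3-flow conjecture. To our
knowledge, no constant connectivity was previously known to suffice. The cubic
case would follow from Thomassen's conjecture that cubic graphs of high cyclic
connectivity are Hamiltonian, of which we know no proof. We do not settle
{\bf\ref{problem}} itself. Our constant $c$ is very large, and for $k\ge3$ the
shapes of the trees are not prescribed.

Here is the plan. We cut a 2-factor of $G$ into paths that behave like single
vertices (see {\bf\ref{lift}}). From these paths we assemble a highly connected
bipartite graph in which each {\em source} supplies one path and each
{\em sink} needs a few more paths to complete a tree (Section \ref{constr}).
The supply slightly exceeds the demand, and the excess can be removed, $k+1$
units at a time, at special sinks called {\em drains}. The difficulty is to
choose the drains so that Hall's condition holds across all cuts at once. In
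Section \ref{sites} we find a family of balls such that every relevant cut
passes through few of them. In Section \ref{networks} we choose the drains
in these balls by means of an orientation theorem.

\section{Main notions, notation and auxiliary results}

Throughout, $k\ge2$ and $m=k+1$. We use the following notation:
\\[1ex]
$d(v)$ is the degree of a vertex $v$,
\\[0.5ex]
$d(W)=d_G(W)$ is the number of edges with exactly one end in $W\subseteq V(G)$;
these are the {\em cut edges} of $W$,
\\[0.5ex]
$B(v,\rho)$ is the subgraph induced by the vertices at distance at most $\rho$
from $v$,
\\[0.5ex]
$f(W)=\sum_{v\in W}f(v)$ for a function $f$ on the vertices.
\\[1ex]\indent
A graph $G$ is {\em cyclically $c$-edge-connected} if $e(G)-v(G)+1\ge c$ and
$d(W)\ge c$ whenever both $G[W]$ and $G-W$ contain cycles.

\bs
\label{girth}
Let $G$ have minimum degree at least three.
\cl{a1} If $G[W]$ is a non-empty forest, then $d(W)\ge|W|+2$.
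\cl{a2} If $G$ is $r$-regular and cyclically $c$-edge-connected, then
$d(W)\ge\min\{c,|W|,v(G)-|W|\}$ for every $W$, and $G$ has girth at least
$c/(r-2)$.
\es

\bp
Counting degrees gives $(a1)$, and the first part of $(a2)$ follows. Let $C$
be a shortest cycle, of length $g$. Then $d(V(C))=(r-2)g$. If this is less than
$c$, then $G-C$ is a non-empty forest, so $(r-2)(v(G)-g)+2\le(r-2)g$.
Hence $e(G)-v(G)+1\le(r-2)g<c$, a contradiction.
\ep

A {\em segment} is a path $v_0v_1\ldots v_{im}$ with $i\ge0$. Its {\em ports}
are $v_0,v_m,\ldots,v_{im}$. A single vertex is a segment, and the ends of a
segment are ports.

\bs
\label{lift}
Let a tree $T$ consist of $m$ disjoint segments and $m-1$ further edges, each
joining two ports. Then $V(T)$ can be partitioned into $k$-edge subtrees.
\es

\bp
For an edge $vu$ of $T$, let $a(v,u)\in\{0,\ldots,k\}$ be the residue modulo
$m$ of the order of the component of $T-vu$ containing $u$. Since $m$ divides
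$v(T)$, either $a(v,u)=a(u,v)=0$ or $a(v,u)+a(u,v)=m$.

We claim that $\sum_u a(v,u)=k$ for every $v$. If $v$ is a port, then $a(v,u)$
is the number of whole segments in the component, and these numbers add up to
$k$. Otherwise $d(v)=2$, and the sum is at most $2k$ and congruent to $k$.

Delete the edges with $a=0$. If $a(v,u)>0$, then the values $a(u,u')$ with
$u'\ne v$ add up to $a(v,u)-1$. By induction on $a(v,u)$, exactly $a(v,u)$
vertices of the new component of $v$ lie beyond $vu$. So every component has
$k+1$ vertices.
\ep

The next lemma is a form of a theorem of Aharoni and Berger \cite{AB}. We
include a proof, which uses the method of Haxell \cite{Hax}.

\bs
\label{forest}
Let the vertices of a loopless multigraph be partitioned into $n$ non-empty
classes, with no edges between classes. Let a reflexive symmetric relation,
called conflict, be given on the edges. Then one of the following holds.
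\cl{a1} There is a spanning forest with $n$ components in which no two
distinct edges conflict.
\cl{a2} For some $u\ge1$ there are a spanning forest with $n+u$ components and
a set $D$ of at most $2u$ edges, such that every edge joining two components
conflicts with a member of $D$.
\es

\bp
Suppose that $(a1)$ fails. Consider the sequences $(I;x_1,\ldots,x_i)$,
$i\ge0$, of the following kind. Here $I$ is a conflict-free spanning forest
with as many edges as possible. Let $Y_j$ be the set of edges of $I$ that
conflict with the edge $x_j$, and let $Y_{<j}=Y_1\cup\dots\cup Y_{j-1}$. We
require that $x_j$ joins two components of $I-Y_{<j}$ and conflicts with no
member of $Y_{<j}\cup\{x_1,\ldots,x_{j-1}\}$. Then the $x_j$ are distinct edges
outside $I$, and the $Y_j$ are disjoint. Choose a sequence for which
$(|Y_1|,\ldots,|Y_i|,\infty)$ is lexicographically least.

Suppose that $Y_j=\emptyset$. By the maximality of $I$, the graph $I+x_j$ has a
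cycle, and this cycle meets $Y_{<j}$. Let $h$ be least such that the cycle has
an edge $y\in Y_h$, and put $I'=I+x_j-y$. For $h'\le h$, the forests
$I'-Y_{<h'}$ and $I-Y_{<h'}$ define the same partition of the vertices. So
$(I';x_1,\ldots,x_h)$ is an admissible sequence in which $Y_h$ has lost $y$,
a contradiction.

Thus all $Y_j$ are non-empty. Put $Y=\bigcup_j Y_j$ and
$D=Y\cup\{x_1,\ldots,x_i\}$. Then $|D|\le2|Y|$, and $I-Y$ has more than $n+|Y|$
components. By its choice, the sequence cannot be extended. This gives $(a2)$.
\ep

We need two deeper results. The first is the theorem of Marcus, Spielman and
Srivastava that solved the Kadison--Singer problem. The form below follows from
\cite[Theorem 1.4]{MSS} by scaling and adding deterministic vectors.

\bs {\em \cite{MSS}}
\label{mss}
Let $\xi_1,\ldots,\xi_n$ be independent random vectors, each taking finitely
many values. Suppose that $\|\xi_i\|^2\le\gamma$ and
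$\sum_i{\mathbb E}\,\xi_i\xi_i^T\preceq\gamma I$. Then
$\sum_i\xi_i\xi_i^T\preceq4\gamma I$ with positive probability.
\es

The second is Hasanvand's refinement of the orientation theorems of Thomassen
\cite{T} and of Lov\'asz, Thomassen, Wu and Zhang \cite{LTWZ}.

\bs {\em \cite{Has}}
\label{orient}
Let $n$ be a positive integer, $H$ a loopless $(3n-3)$-edge-connected
multigraph, and $p:V(H)\to{\mathbb Z}$ a function with
$p(V(H))\equiv e(H)\pmod n$. Then $H$ has an orientation in which
$d^+(v)\equiv p(v)\pmod n$ and $|d^+(v)-d(v)/2|<n$ for every $v$.
\es

\bs
\label{round}
Let $\kappa$ be a positive integer and $H$ a loopless $3\kappa$-edge-connected
multigraph on a set $Z$. Let $y:Z\to[0,1]$ be rational, with $y(Z)$ an integer.
Then there is $Y\subseteq Z$ such that
$\bigl|\,|Y\cap S|-y(S)\bigr|\le d(S)/(2\kappa)$ for every $S\subseteq Z$.
In particular, $|Y|=y(Z)$.
\es

\bp (uses {\bf\ref{orient}}).
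Let $n_0$ be a common denominator of the values of $y$. Replace each edge by
$2n_0$ parallel edges, and let $d'$ denote the new degrees. Apply
{\bf\ref{orient}} with $n=2n_0\kappa$ and $p(v)=d'(v)/2+ny(v)$. We obtain
$d^+(v)-d'(v)/2=n(y(v)-a(v))$ with integers $a(v)$ satisfying $|y(v)-a(v)|<1$.
So $a$ is the indicator function of a set $Y$. Summing over $S$ gives
$n|y(S)-a(S)|\le n_0d(S)$.
\ep

\section{Balls that are rarely split by a cut}
\label{sites}

Call $W\subseteq V(H)$ {\em solid} if every component of $H[W]$ and of $H-W$
contains a cycle. We say that $W$ {\em splits} a subgraph if the subgraph has
vertices both inside and outside $W$. The idea of using {\bf\ref{mss}} to
control all cuts at once comes from the study of thin trees; see \cite{HO}.

\bs
\label{thin}
For all positive integers $\Delta,\rho$ and all $\varepsilon>0$ there are $C$
and $g$ with the following property. Every connected graph $H$ with degrees
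between $3$ and $\Delta$ and girth at least $g$ has a set $Z$ of vertices, at
pairwise distance more than $2\rho+2$, such that
\cl{a1} every solid set $W$ splits at most $\varepsilon d(W)$ of the balls
$B(z,\rho)$, $z\in Z$, and
\cl{a2} $|W|\le C(|W\cap Z|+d(W))$ for every $W\subseteq V(H)$.
\es

\bp (uses {\bf\ref{mss}}).
Put
\[
M=\lceil2/\varepsilon\rceil,\quad \rho'=\rho+M+1,\quad J=\Delta^{\rho'+1},\quad
\gamma=\frac{\varepsilon}{64\rho'J},\quad p=\lceil2J^2/\gamma\rceil .
\]
Let ${\cal L}$ be the Laplacian of $H$, let ${\cal L}^+$ be its pseudoinverse,
and let $P=I-{\cal L}/(2\Delta)$. The matrix $P$ is symmetric, stochastic and
positive semidefinite. As long as the random walk with matrix $P$ stays in an
acyclic ball around its starting point, its distance from that point grows by
at least $1/(2\Delta)$ per step in expectation. By Azuma's inequality we can
therefore fix $t=t(\Delta,\rho,\varepsilon)$ such that
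\[
P^{2t}(v,v)\le\gamma/(4J)\quad\mbox{for all }v,
\]
provided that the girth exceeds $4t+1$. Put $R=\rho'+t$ and $g=4R+p$. Then all
balls of radius $R$ are trees. A ball of radius $\rho'$ has at most $J$ vertices
and at most $J$ edges.

\pp1 For an edge $e=uv$, oriented arbitrarily, put
$\phi_e=({\cal L}^+)^{1/2}P^t({\bf1}_u-{\bf1}_v)$. Then
$\sum_e\phi_e\phi_e^T\preceq P^{2t}\preceq I$. We claim that, for every $W$,
\begin{equation}
\label{trace}
\sum_{e\in E(H[W])}\|\phi_e\|^2\le\frac{\gamma}{4J}|W|+t\,d(W).
\end{equation}
Let ${\cal L}_W$ be the Laplacian of $H[W]$, extended by zeros, and let
$S=\frac1{2\Delta}\sum_{i=0}^{2t-1}P^i$. Then ${\cal L}S=I-P^{2t}$ and
${\cal L}_W{\cal L}^+{\cal L}={\cal L}_W$. So the sum in (\ref{trace}) equals
\[
\tr({\cal L}_W{\cal L}^+P^{2t})=\tr({\cal L}_W{\cal L}^+)-\tr({\cal L}_WS).
\]
The first trace on the right is at most $|W|$, because
$0\preceq{\cal L}_W\preceq{\cal L}$ and ${\cal L}_W$ has rank at most $|W|$.
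For $v\in W$,
\[
({\cal L}_WS)(v,v)=1-P^{2t}(v,v)-\sum_{u\notin W,\ uv\in E(H)}(S(v,v)-S(u,v)).
\]
The entries of $S$ lie in $[0,t]$, and (\ref{trace}) follows.

\pp2 Call a vertex $v$ {\em good} if the sum of $\|\phi_e\|^2$ over the edges
of $B(v,\rho')$ is at most $\gamma$, and {\em bad} otherwise. At most $Jd(W)$
vertices $v\in W$ have $B(v,\rho')$ not contained in $W$. Each edge lies in at
most $J$ balls of radius $\rho'$. By (\ref{trace}), a set $W$ thus contains at
most $|W|/4+C_1d(W)$ bad vertices, where $C_1=J+Jt/\gamma$.

Partition $V(H)$ into connected {\em cells} with between $p$ and
$p'=(\Delta+1)p$ vertices. To do so, repeatedly cut off from a rooted spanning
tree a minimal branch with at least $p$ vertices, and add the remainder to the
last branch. A cell is {\em good} if at least half of its vertices are good,
and {\em bad} otherwise.

Let $Z_0$ contain one vertex of each good cell. The cells split by $W$ contain
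at most $p'd(W)$ vertices. The bad cells inside $W$ contain at most
$|W|/2+2C_1d(W)$ vertices. Hence
\begin{equation}
\label{dense}
|W|/2\le p'|W\cap Z_0|+(p'+2C_1)d(W).
\end{equation}

\pp3 We now choose $Z_0$. Let $\Phi_v$ be the concatenation of the vectors
$\phi_e$, $e\in E(B(v,\rho'))$, padded with zero vectors to $J$ blocks
$\Phi_{v,1},\ldots,\Phi_{v,J}$. For a vector $a=(a_1,\ldots,a_J)$ of the same
shape,
\[
\sum_v\langle a,\Phi_v\rangle^2\le J\sum_i\sum_v\langle a_i,\Phi_{v,i}\rangle^2
\le J^2\sum_i\sum_e\langle a_i,\phi_e\rangle^2\le J^2\|a\|^2 .
\]
In each good cell choose a good vertex, uniformly and independently. Each
vertex is chosen with probability at most $2/p\le\gamma/J^2$. By
{\bf\ref{mss}}, some outcome $Z_0$ satisfies
$\sum_{z\in Z_0}\Phi_z\Phi_z^T\preceq4\gamma I$. Apply this to each of the $J$
vectors that have ${\cal L}^{1/2}{\bf1}_W$ in one block and zeros elsewhere.
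With $\psi=P^t{\bf1}_W$ we obtain
\begin{equation}
\label{energy}
\sum_{z\in Z_0}\ \sum_{uv\in E(B(z,\rho'))}(\psi(u)-\psi(v))^2\le4\gamma J\,d(W).
\end{equation}

Let $Z$ be a maximal subset of $Z_0$ with pairwise distances more than $2R$.
Every vertex of $W\cap Z_0$ is within distance $2R$ of $W\cap Z$ or of the end
in $W$ of a cut edge. So $|W\cap Z_0|\le\Delta^{2R+1}(|W\cap Z|+d(W))$, and
(\ref{dense}) gives $(a2)$.

\pp4 Let $W$ be solid. The balls $B(z,R)$, $z\in Z$, are disjoint, so at most
$d(W)/M\le\varepsilon d(W)/2$ of them contain $M$ or more cut edges. Consider
any other $z\in Z$ such that $W$ splits $B(z,\rho)$, and root the tree $B(z,R)$
at $z$.

Some component of $H[W]$ meets $B(z,\rho)$. It has a cycle, so it is not
contained in $B(z,R)$. Hence it contains a descending path
$v_\rho v_{\rho+1}\ldots v_R$, where $v_i$ has depth $i$. For
$\rho\le i<\rho+M$ choose a child $u_i\ne v_{i+1}$ of $v_i$. The edge $v_iu_i$
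and the subtree below $u_i$ form a branch, and these $M$ branches are disjoint.
One of them has no cut edge, and so lies in $W$. Let $w$ be a child of its
vertex $u_i$. Then $w\in B(z,\rho')$.

A walk of $t$ steps from $w$ stays in $B(z,R)$, and it must climb two levels
before it can leave $W$. A step down is at least twice as likely as a step up,
so this happens with probability at most $1/4$. Thus $\psi(w)\ge3/4$. By
symmetry, $\psi(w')\le1/4$ for some $w'\in B(z,\rho')$. The path from $w$ to
$w'$ has at most $2\rho'$ edges, so $z$ contributes at least $1/(8\rho')$ to
(\ref{energy}). The number of such $z$ is at most
$32\rho'\gamma J\,d(W)=\varepsilon d(W)/2$. This proves $(a1)$.
\ep

\section{Networks and their reduction}
\label{networks}

Put $\Delta=k(k+4)$ and $\alpha=1/(k+4)$. Let $H$ be a bipartite graph whose
two classes consist of {\em sources} and {\em sinks}. Let
$b:V(H)\to{\mathbb Z}$ be equal to $1$ on the sources and negative on the
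sinks. Suppose that some sinks $u$ with $b(u)=-1$ and $d(u)=k+2$ are designated
as {\em drains}. The {\em star} $S(u)$ of a drain consists of $u$ and its
neighbours, so $b(S(u))=m$.

We call $H$ a $(K,\eta,g)$-{\em network} if
\cl{h1} $|b(u)|+2\le d(u)\le\Delta$ for every vertex $u$, and $H$ has girth at
least $g$,
\cl{h2} $d(W)\ge K$ whenever both $H[W]$ and $H-W$ contain cycles,
\cl{h3} there are rational functions $x:E(H)\to[\alpha,1]$ and
$f:V(H)\to[0,\eta]$ such that the sum of $x$ over the edges at $u$ is $1-f(u)$
if $u$ is a source and $|b(u)|+f(u)$ if $u$ is a sink,
\cl{h4} every vertex is within distance two of a drain, and
\cl{h5} $b(V(H))$ is divisible by $m$.

\bs
\label{reduce}
There are $K$, $\eta>0$ and $g$, depending only on $k$, with the following
property. Every $(K,\eta,g)$-network has drains with disjoint stars such that,
after these stars are deleted, the sources can be assigned to adjacent sinks
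so that each remaining sink $u$ receives exactly $|b(u)|$ sources.
\es

\bp (uses {\bf\ref{girth}}, {\bf\ref{round}}, and {\bf\ref{thin}}).
Put $\kappa=4m/\alpha$ and $K=\rho=3\kappa$. Choose a rational $\varepsilon>0$
with
\[
\varepsilon\Delta^{\rho+1}\le1\quad\mbox{and}\quad
(1+m+2\Delta^2)\varepsilon\le\alpha/2 .
\]
Take $C$ and $g$ from {\bf\ref{thin}}, and put $\eta=\varepsilon/C$. A network
$H$ is connected by $(h1)$ and $(h2)$. Let $Z$ be the set given by
{\bf\ref{thin}}, and let $s(W)$ be the number of balls $B(z,\rho)$, $z\in Z$,
that are split by $W$.

\pp1 We first distribute the surplus $f$ over $Z$. Give every edge capacity
$\varepsilon$ in each direction. Let each vertex $v$ supply $f(v)$, and let
each $z\in Z$ absorb at most one unit. By {\bf\ref{thin}}$(a2)$, we have
$f(W)\le|W\cap Z|+\varepsilon d(W)$ for all $W$. So, by the max-flow min-cut
theorem, a rational flow routes the whole supply. Let $my(z)$ be the amount
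absorbed at $z$. Then
\begin{equation}
\label{flow}
|f(W)-my(W\cap Z)|\le\varepsilon d(W)\quad\mbox{for all }W .
\end{equation}
By $(h3)$, $my(Z)=f(V(H))=b(V(H))$. So $y(Z)$ is an integer, by $(h5)$.

\pp2 Next we round $y$. Each ball $B(z,\rho)$ has more than $K$ vertices. By
$(h2)$ and {\bf\ref{girth}}$(a1)$, a cut separating two of these balls has at
least $K$ edges. Contract each ball to its centre, delete the loops, and double
all edges. The resulting multigraph is Eulerian. By Lov\'asz's splitting
theorem \cite{L}, all its vertices outside $Z$ can be split off completely
without lowering the local edge-connectivities within $Z$. Splitting off does
not enlarge any cut. Deleting loops, we obtain a $2K$-edge-connected multigraph
$H^*$ on $Z$.

Let $W$ be solid. Move each split ball entirely to the side that contains its
centre. The resulting cut has at most $d(W)+\Delta^{\rho+1}s(W)\le2d(W)$ edges.
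Hence $d_{H^*}(W\cap Z)\le4d(W)$. By {\bf\ref{round}} and (\ref{flow}), there
is $Y\subseteq Z$ with $m|Y|=b(V(H))$ and
\begin{equation}
\label{error}
f(W)-m|W\cap Y|\le(\varepsilon+2m/\kappa)\,d(W)=(\varepsilon+\alpha/2)\,d(W)
\end{equation}
for all solid $W$.

For each $z\in Y$ choose a drain within distance two of $z$. Delete the stars
of these drains, and call the remaining graph $H'$. The stars are disjoint, so
$b(V(H'))=0$. A source of $H'$ has lost no neighbour. A sink of $H'$ has lost
at most one, because the drains are far apart and the girth is large.

\pp3 Call $A\subseteq V(H')$ {\em closed} if it contains all neighbours of each
of its sources. By Hall's theorem, it suffices to prove that $b(A)\le0$ for a
closed set $A$ with $b(A)$ maximum.

Let $T$ be a component of $H'[A]$. Removing $T$ from $A$ leaves a closed set,
so $b(V(T))\ge0$. Every source of $T$ has at least three neighbours in $T$. If
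$T$ were a tree, it would have more sinks than sources, and $b(V(T))$ would be
negative. So $T$ has a cycle.

Now let $T$ be a component of $H'-A$. Adding $T$ to $A$ gives a closed set, so
$b(V(T))\le0$. Every sink $u$ of $T$ has all its neighbours from $H'$ in $T$,
and there are at least $|b(u)|+1$ of them. If $T$ were a tree, counting its
edges at the sinks would give $b(V(T))\ge1$. So again $T$ has a cycle.

Let $W$ be obtained from $A$ by adding every deleted star that has a neighbour
in $A$. Every other deleted star has a neighbour in $H'-A$. Therefore $W$ is
solid in $H$.

\pp4 By $(h3)$, $b(W)=f(W)+x(E^+)-x(E^-)$, where $E^+$ and $E^-$ are the sets
of cut edges whose end in $W$ is a source and a sink, respectively. Since $A$
is closed, each edge of $E^+$ starts in a deleted star. It then lies in the
corresponding ball $B(z,\rho)$, which is split. Thus $|E^+|\le\Delta^2s(W)$ and
\[
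b(W)\le f(W)+2\Delta^2s(W)-\alpha d(W).
\]
At least $|W\cap Y|-s(W)$ deleted stars lie in $W$. Using (\ref{error}) and
$s(W)\le\varepsilon d(W)$, we get
\[
b(A)\le b(W)-m|W\cap Y|+m\,s(W)
\le\bigl((1+m+2\Delta^2)\varepsilon-\alpha/2\bigr)d(W)\le0 .
\]
\ep

\section{Construction of a network in a regular graph}
\label{constr}

Fix $r\ge3$, and take $K,\eta,g$ from {\bf\ref{reduce}}. We choose, in this
order, a large integer $q$, a small number $\sigma>0$, a large multiple $t$ of
$q$, and a large integer $c$. Put $\ell=20m^2t$ and $L=\ell^6$. The constants
implied by $O(\cdot)$ and $\Theta(\cdot)$ depend only on $r$ and $k$, and
$\Theta(\cdot)$ always denotes a positive quantity.

Let $G$ be $r$-regular and cyclically $c$-edge-connected. By {\bf\ref{girth}},
we may assume that the girth of $G$ exceeds any given function of the
parameters chosen before $c$. The words ``by girth'' refer to this assumption.

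Since $G$ is regular and bridgeless, it has a 2-factor $F$, by the theorems of
Petersen and B\"abler (see \cite{AK}). Orient the cycles of $F$. Edges outside
$F$ are {\em cross edges}, and paths in $F$ are {\em intervals}.

Let ${\cal Q}$ be the set of segments in $F$ with at least $t/q$ ports and at
most $20\ell$ vertices. For $Q\in{\cal Q}$, let $U(Q)$ be the set of vertices
joined to a port of $Q$ by a cross edge. By girth, each port contributes $r-2$
vertices of its own to $U(Q)$. Also by girth, two vertices of $U(Q)$ on the
same cycle of $F$ are as far apart along it as we wish.

We shall cut $F$ into intervals called {\em nodes}. A {\em source} is a node
consisting of one segment, and has $b=1$. A {\em sink} is a node consisting of
$j$ consecutive segments, $1\le j\le k$, and has $b=j-m$. Thus the order of a
node $u$ is congruent to $b(u)$ modulo $m$. An edge of $F$ between a source and
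a sink is a {\em link}.

\subsection*{A random partition}

Cut $F$ into intervals with between $L$ and $2L$ vertices, called {\em pieces}.
Mark each piece independently with probability $\sigma$. A marked piece is
{\em open} if none of the $2K+2$ pieces on either side of it is marked. The two
pieces next to an open piece are {\em buffers}. For $1\le j\le2K$, the
$(j+1)$-st piece after an open piece is a $j$-{\em root}. The intervals between
consecutive open pieces are {\em stretches}.

Along each stretch lay a periodic pattern of nodes. One period consists of
\cl{1} a source with $kt$ ports, followed by
\cl{2} a sink made of a segment with $(k-1)t$ ports, then $k-2$ one-vertex
segments, and then a segment with $t$ ports.
\par\smallskip\noindent
The period has $\Pi\le2m^2t$ vertices. Put $\beta=kt/\Pi=\Theta(1)$. Along each
open piece lay a periodic pattern of sources with $t/q$ ports each, called
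{\em small sources}. Every pattern is given an independent uniformly random
shift. From now on, the {\em ports of a sink} are the ports of its segments
that have more than one vertex.

\bs
\label{random}
The marks and shifts can be chosen so that any $t$ consecutive pieces include
an open one, and the following hold for every $Q\in{\cal Q}$.
\cl{a1} $U(Q)$ meets a $j$-root for every $j$, and at most $4\sigma|U(Q)|$ of
its vertices lie in open pieces or buffers.
\cl{a2} At least $\sigma|U(Q)|/(8m)$ vertices of $U(Q)$ are ports of small
sources.
\cl{a3} In the patterns on the stretches, $(\beta+O(\sigma))|U(Q)|$ vertices of
$U(Q)$ are ports of sources, and $(\beta+O(\sigma))|U(Q)|$ are ports of sinks.
\es

\bp
We use Chernoff's bound and the Local Lemma \cite{AS} twice. A piece is open
with probability $\sigma(1-\sigma)^{4K+4}\in[\sigma/2,\sigma]$, and it is a
$j$-root with the same probability. The types of the pieces containing
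different vertices of $U(Q)$ are independent, and $|U(Q)|\ge t/q$. We require
$(a1)$, the condition on $t$ consecutive pieces, and that at least
$\sigma|U(Q)|/4$ vertices of $U(Q)$ lie in open pieces. Each requirement fails
with probability exponentially small in $t$. It shares marks with a number of
other requirements that is polynomial in $t$. So all of them can be met.

Fix such marks. A stretch now has at most $2tL$ vertices, so different vertices
of $U(Q)$ depend on different shifts. A vertex of a stretch is a port of a
source with probability $\beta$, and a port of a sink with probability $\beta$.
A vertex of an open piece is a port of a small source with probability at least
$1/m$. The same argument gives $(a2)$ and $(a3)$.
\ep

Keep the small sources that meet their open piece. In each stretch keep a
maximal run of nodes of the pattern that begins and ends with a sink and avoids
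the first and last $\ell$ vertices of the stretch. The interval covered by this
run is a {\em core}. Every core contains a $j$-root for every $j$, and every
root lies in a core.

The remaining gaps lie in buffers and have between $\ell/2$ and $2\ell$
vertices. Cut each gap into at most $m$ sources with at least $t$ ports each;
their number is determined by the order of the gap modulo $m$. Now $F$ is
partitioned into nodes with at most $2\ell$ vertices each.

\subsection*{Connecting the roots}

A $j$-{\em connector} is a path in $G$ of length at most $7\ell$, with its ends
in two different $j$-roots, in which any two cross edges are separated by at
least $\ell$ edges. Two connectors {\em conflict} if they are joined by a
possibly trivial walk of length at most $1000\ell$ with at most two cross
edges.

\bs
\label{connect}
There is a set of pairwise non-conflicting connectors such that, for every $j$,
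the union $G_j$ of the $j$-roots and the chosen $j$-connectors is connected.
\es

\bp (uses {\bf\ref{girth}}, {\bf\ref{forest}}, and {\bf\ref{random}}).
Apply {\bf\ref{forest}} to the multigraph whose vertices are the roots and
whose edges are the connectors, with $2K$ classes. Suppose that we get outcome
$(a2)$, with its $u$ and $D$. Then, for some $j$, the forest divides the
$j$-roots into $p\ge1+u/(2K)$ {\em parts}. Every $j$-connector between different
parts conflicts with a member of $D$.

Call a vertex {\em dirty} if it is joined to a member of $D$ by a walk of length
at most $2000\ell$ with at most three cross edges, and {\em clean} otherwise.
The number of dirty vertices is $n_D=O(u\ell^5)$. We have the following rule:
if each vertex of a $j$-connector can be reached from some clean vertex by a
walk of length at most $5\ell$ with at most one cross edge, then the ends of
the connector lie in the same part.

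An {\em anchor at} $w$ is a cross edge from $w$ to a vertex of a $j$-root. By
{\bf\ref{random}}$(a1)$, every interval with $\ell$ vertices has an anchor at
one of them. Let $v$ be clean, and fix an anchor at $F$-distance between $3\ell$
and $4\ell$ from $v$. Take any anchor within $F$-distance $2\ell$ of $v$. By
girth, these two anchors and the interval between them form a $j$-connector. By
the rule, all anchors within $F$-distance $2\ell$ of $v$ lead to the same part.
Call this part the {\em colour} of $v$.

Adjacent clean vertices $v,v'$ have the same colour. If $vv'\in E(F)$, then some
anchor is within $F$-distance $2\ell$ of both. If $vv'$ is a cross edge, take
anchors at $F$-distance between $\ell$ and $2\ell$ from $v$ and from $v'$. Join
them through $vv'$ to form a $j$-connector, and apply the rule.

By girth, at least $L$ distinct vertices are joined to a given $j$-root by cross
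edges. Each of them is dirty or has the colour of the part of that root. So at
most $2rn_D/L$ colours occur on fewer than $L/2$ vertices. If there are at least
two other colours, then by {\bf\ref{girth}}$(a2)$ each of their classes has at
least $L/2$ cut edges. All these edges lead to dirty vertices, so there are at
most $2rn_D/L$ such colours. In either case
\[
u/(2K)\le p-1\le4rn_D/L=O(u/\ell),
\]
which is false for large $t$.
\ep

Fix such connectors, and call their cross edges {\em forced}. We change the
partition near the connectors so that each forced edge joins a port of a source
to a port of a sink.

Delete the cross edges from a chosen connector. At most nine intervals $P$
remain, possibly trivial. For each of them, the {\em zone} of $P$ is the union
of the nodes that come within $F$-distance $\ell$ of $P$. A zone lies within
distance $3\ell$ of its connector and has at most $14\ell$ vertices. Distinct
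zones are more than $900\ell$ apart along $F$. For zones of different connectors
this holds because there is no conflict, and for zones of one connector it
holds by girth.

For every forced edge, prescribe that one end is to be the first vertex of a
source and the other end the first vertex of a sink. Cut each zone just before
each such end. The resulting intervals have at least $\ell$ vertices each. Cut
each of them into four or five new nodes, so that the prescriptions are met and
sources and sinks alternate along the zone and the two old nodes next to it.
The choice between four and five is determined by these conditions.

Each new node begins with a segment having at least $t$ ports. In two of the
sinks of each interval, this segment is followed by $i$ and $i'$ one-vertex
segments, where $0\le i,i'\le k-1$. The other new nodes are single segments.
Since $2k-2\ge k$, we can choose $i,i'$ so that the number of segments is
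congruent modulo $m$ to the order of the interval. The lengths of the segments
can then be chosen to fill the interval exactly.

There are more than $k$ small sources without links, because zones are short
and far apart. Set aside $n'$ of them, where $0\le n'\le k$ and
$n'\equiv v(G)\pmod m$. They are no longer counted as nodes. Call the surviving
nodes of the patterns on the cores {\em plain}, and all other nodes
{\em special}.

\bs
\label{nodes}
The final partition has the following properties.
\cl{a1} Every edge of $F$ in a core or in a chosen connector lies inside a node
or is a link. Every plain node has two links, and every plain source is linked
to a plain sink.
\cl{a2} Every forced edge joins a port of a special source to a port of a
special sink. Each node meets at most one forced edge.
\cl{a3} For $Q\in{\cal Q}$, the proportions of $U(Q)$ formed by ports of plain
sources and by ports of plain sinks are both $\beta+O(\sigma)$. The proportion
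formed by ports of small sources is $\Theta(\sigma)$. The proportion lying in
special nodes is $O(\sigma)$.
\es

\bp (uses {\bf\ref{random}} and {\bf\ref{connect}}).
Claims $(a1)$ and $(a2)$ follow from the construction. If $U(Q)$ met zones of
two different connectors, these connectors would conflict, by a walk through
$Q$. By girth, $U(Q)$ has at most one vertex in each zone and in each source
set aside. So the changes affect at most $9+k$ vertices of $U(Q)$, which is
negligible compared with $\sigma t/q$. Before the changes, all special nodes
lay in open pieces and buffers. Now $(a3)$ follows from {\bf\ref{random}}.
\ep

\subsection*{Choosing the cross edges}

The {\em quota} of a node $u$ with $i$ links is $(k+4)|b(u)|-2i$. It is at least
$k$, and it equals $k$ for a plain node. Give $k-1$ of the quota of a plain sink
to its first segment, and $1$ to its last segment. In any other node, give the
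whole quota to its first segment. All segments with a quota belong to
${\cal Q}$. A segment of a plain node with quota $i$ has $it$ ports.

Put $h=\lceil1/\eta\rceil$. The links join the nodes into paths. The nodes that
meet a given core lie on one of these paths, and there are more than $h$ of
them. Cut each path that contains a plain node into subpaths with between $h$
and $2h$ nodes, called {\em groups}.

A cross edge is {\em eligible} if it joins a port of a source to a port of a
sink and at least one of these two nodes is plain.

\bs
\label{quota}
There is a set $X$, consisting of all forced edges and some eligible edges,
such that every segment with a quota meets exactly that many edges of $X$,
except that in each group one plain source may meet one edge fewer.
\es

\bp (uses {\bf\ref{nodes}}).
We first construct a fractional solution. Give the forced edges weight one. Let
each special node spread the rest of its quota evenly over its eligible edges.
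All these edges lead to plain nodes. By {\bf\ref{nodes}}$(a3)$, the weight of
such an edge is $\Theta(q/t)$ if the special node is a small source, and
$O(1/t)$ otherwise.

Put $a=\beta(r-2)t$. Consider a segment of a plain sink, with quota $i$. It has
received weight $\Theta(q\sigma)$ from small sources and $O(\sigma)$ from other
special sources. It has $ia(1+O(\sigma))$ eligible edges to plain sources.
Spread the rest of its quota evenly over these edges. Each of them gets weight
\[
\bigl(1-\Theta(q\sigma)+O(\sigma)\bigr)/a .
\]
A plain source has $ka(1+O(\sigma))$ such edges, and it receives $O(\sigma)$
from special sinks. So its total weight is $k-\Theta(q\sigma)+O(\sigma)$. We
choose $q$ so large that this is at most $k$, and then $\sigma$ so small that
it is at least $k-1/(2h)$.

All weights lie in $[0,1]$. The quotas of sinks and special sources are met
exactly. No plain source exceeds its quota, and the total shortfall in a group
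is at most one. These are the constraints of a flow problem with integer
bounds, in which the plain sources of a group are fed through one common arc.
So they have an integer solution.
\ep

Let $H$ be the graph whose vertices are the nodes and whose edges are the links
and the edges of $X$. Let its drains be the plain sinks.

\bs
\label{network}
$H$ is a $(K,\eta,g)$-network.
\es

\bp (uses {\bf\ref{connect}}, {\bf\ref{nodes}}, and {\bf\ref{quota}}).
\pp1 Every edge of $H$ joins a source to a sink. Nodes have at most $14\ell$
vertices, so $H$ is simple and its girth is as large as we wish. The degree of
a node $u$ lies between $(k+4)|b(u)|-3\ge|b(u)|+2$ and $(k+4)|b(u)|\le\Delta$.
A plain sink has $b=-1$ and degree $k+2$. So $(h1)$ holds.

Every special node meets an eligible edge of $X$, so it is adjacent to a plain
node. Together with {\bf\ref{nodes}}$(a1)$, this gives $(h4)$. Also
$b(V(H))\equiv v(G)-n'\equiv0\pmod m$, which is $(h5)$.

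\pp2 To prove $(h3)$, start with $x=2\alpha$ on the links, $x=\alpha$ on $X$,
and $f=0$. The sum of $x$ at a node $u$ is then $|b(u)|$, except at the
deficient sources of {\bf\ref{quota}}, where it is $1-\alpha$.

Let $v$ be a deficient source, and let its group have $n$ nodes. Put
$f=\alpha/n\le\eta$ on these nodes. Suppose that a link in the group separates
$i$ nodes of the group from $v$. Add $i\alpha/n$ to its weight if its end nearer
to $v$ is a source, and subtract $i\alpha/n$ otherwise. Doing this for every
link in the group makes all the required equations hold there. The weights of
the links stay in $[\alpha,3\alpha]$.

\pp3 Suppose that $(h2)$ fails for $W$. At most $2K\Delta^{2tL+2}$ nodes are
within distance $2tL+1$ of a cut edge, and this number is less than the girth
of $H$. Each side of the cut has a cycle, so each side contains a whole ball of
radius $2tL+1$. The centre of such a ball is plain or adjacent to a plain node.
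Hence the ball contains all nodes that meet some core.

Thus, for every $j$, each side contains a $j$-root. The graph $G_j$ is
connected, and each of its edges lies inside a node or is an edge of $H$. So
$G_j$ contains a cut edge of $W$. An edge lies in at most one root and at most
one chosen connector, and so in at most two of the $2K$ graphs $G_j$. Therefore
$d(W)\ge K$, a contradiction.
\ep

\section{Proof of Theorem \ref{Main2}}

\noindent
{\bf\ref{Main2}}~~{\em If $c$ is large enough in terms of $r$ and $k$, then
every cyclically $c$-edge-connected $r$-regular graph $G$ has
$\tau_k(G)=\lfloor v(G)/(k+1)\rfloor$.}
\\[1ex]
\bp (uses {\bf\ref{lift}}, {\bf\ref{reduce}}, and {\bf\ref{network}}).
Construct $H$ as in Section \ref{constr} and apply {\bf\ref{reduce}}. In $G$,
every edge of $H$ joins two ports, and so does every edge of $F$ between
consecutive segments of a sink. We use these edges to arrange all segments of
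all nodes into trees of $m$ segments each.

\pp1 Let $u$ be a sink that was not deleted. It consists of $m-|b(u)|$
segments. Together with the $|b(u)|$ sources assigned to it, it forms one such
tree.

\pp2 Let $u$ be a deleted drain. Its first segment is joined to $k$ sources, by
one link and $k-1$ edges of $X$. This gives one tree of $m$ segments. The other
$k-1$ segments of $u$ are consecutive, and the last of them is joined to the two
remaining sources of $S(u)$. This gives a second tree of $m$ segments. The two
trees use up $S(u)$.
\par\medskip
By {\bf\ref{lift}}, each of these trees can be partitioned into $k$-edge trees
of $G$. Each of the $n'$ sources set aside is a path of order $1$ modulo $m$, so
disjoint $k$-edge paths cover all but one of its vertices. In total, exactly
$n'\le k$ vertices of $G$ remain uncovered.
\ep

\end{document}
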